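\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hd}{\mathbb{H}(d)}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Ii}{\mathbf{I}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\logg}{\operatorname{\underline{log}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

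\title{Optimal Bernstein-type and Bennett-type inequalities\\ for unbounded matrix martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, up to universal factors, the best upper deviation bound for a Hermitian supermartingale in terms of its predictable variance and the conditional Orlicz norms of its increments. The bound holds for every Orlicz function and every dimension, has explicit constants, and keeps the sharp Gaussian term. Sums of i.i.d.\ diagonal matrices show that it is optimal for all values of the parameters. This improves a theorem of Kroshnin and Suvorikova on $\psi_\alpha$-norms, whose order is not optimal in high dimension or in the far tail. For $\alpha\ge1$ we also find the asymptotically sharp constant in front of the logarithmic factor in their Bernstein-type bound. Finally, we replace the dimension by a bound on the trace of the predictable variance and derive a matrix Fuk--Nagaev inequality.
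\end{abstract}

\section{Introduction}

Matrix concentration inequalities are a basic tool of high-dimensional statistics, learning theory and randomized linear algebra. In many applications the observations are dependent and unbounded, and all that is known about them is a variance bound and an Orlicz norm. This paper determines how large a deviation such information allows.

\subsection{Related works}

We go through the results closest to ours, in roughly chronological order within each group. Throughout, $\Sm_m:=\X_1+\dots+\X_m$ and $\E_{i}:=\E[\,\cdot\,|\F_i]$.

\paragraph{Scalar case.}
Bennett's inequality \cite{Ben} and its martingale version by Freedman \cite{Fre} need increments that are bounded above. Fuk and Nagaev \cite{FN} removed this restriction by truncation. In 1994, Pinelis proved that the following family of moment bounds is optimal.

\begin{proposition}[Theorem 4.1, \cite{Pin}, real case]\label{prop:pin}
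For real martingale differences $X_i$, $p\ge2$ and $1\le c\le p$,
\[
\big\|\max_m|S_m|\big\|_p\lesssim c\,\big\|\max_i|X_i|\big\|_p+\sqrt c\,e^{p/c}\,\Big\|\Big(\sum_i\E_{i-1}X_i^2\Big)^{1/2}\Big\|_p .
\]
\end{proposition}

For the Orlicz functions $\psi_\alpha(t):=e^{t^\alpha}-1$, tight bounds in terms of the norms alone are given in \cite{BK}. Recently Shen and Lv \cite{SL} obtained bounds for $\alpha\ge1$ that depend on the variance for small deviations and have a $\psi_\alpha$-tail for large ones.

\paragraph{Matrix case.}
Tropp \cite{Tro} proved Freedman's inequality for matrices, and Koltchinskii \cite{Kol} treated independent matrices with finite $\psi_\alpha$-norm, $\alpha\ge1$. Kroshnin and Suvorikova \cite{KS} combined the two settings. We adopt their framework, with a general Orlicz function.

Let $\psi\colon[0,\infty)\to[0,\infty)$ be an increasing bijection, not necessarily convex, and let $\|\xi\|_\psi:=\inf\{u>0:\E\psi(|\xi|/u)\le1\}$. The conditional norm $\|\xi\,|\,\F\|_\psi$ is the norm of the conditional law of $\xi$. Let $\X_1,\dots,\X_n\in\Hd$ be a supermartingale difference sequence, that is, an adapted integrable sequence with $\E_{i-1}\X_i\preccurlyeq0$. Set
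\[
\xi_i:=\lmax(\X_i)_+,\qquad \Sg_i:=\E_{i-1}\X_i^2,\qquad U_i:=\|\xi_i\,|\,\F_{i-1}\|_\psi,\qquad S^*:=\max_{m\in[n]}\lmax(\Sm_m).
\]
For $\sg>0$ and $U\ge K>0$, consider the event
\begin{equation}\label{eq:E}
E:=\Big\{\lmax\Big(\sum_{i=1}^n\Sg_i\Big)\le\sg^2,\quad\sum_{i=1}^nU_i^2\le U^2,\quad\max_{i\in[n]}U_i\le K\Big\}.
\end{equation}

\begin{proposition}[Theorem 2.1, \cite{KS}]\label{prop:KS}
Let $\psi=\psi_\alpha$. Define $z$ by $z^\alpha=4+4(\ln\frac U\sg)_+$ if $\alpha\ge1$, and by $z^\alpha=\frac4\alpha\ln\frac e\alpha+4(\ln\frac U\sg)_+$ if $\alpha<1$. For $p>0$, with probability at least $\P(E)-(d+\ind[\alpha<1])e^{-p}$,
\[
S^*\le\sg\sqrt{2p}+\frac{4Kzp}{\min\{2\alpha z^\alpha,\logg(K^2z^2p/\sg^2)\}}
+\frac{3Kp}{\alpha}\Big(2p+2\ln\frac{4U}K+\frac4\alpha\ln\frac4{\alpha e}\Big)^{\frac1\alpha-1}\ind[\alpha<1],
\]
where $\logg t:=\max\{\ln t,1\}$. The middle term may be replaced by $\frac34Kzp$.
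\end{proposition}

\paragraph{Dimension-free bounds.}
For bounded increments, Minsker \cite{Min} replaced $d$ by the effective rank of the variance, and Martinez-Taboada and Ramdas \cite{MR} improved the constants. Independent unbounded summands are treated in \cite{KZ,JMSW}. Theorem~2.4 of \cite{KS} covers martingales with $\psi_\alpha$ increments whose variance is dominated by a deterministic matrix.

\paragraph{Other results.}
Basu and Kuchibhotla \cite{BaK} and Chang \cite{Cha} study the worst-case expected sup-norm of a sum of independent vectors, given the coordinate variances and a moment bound on the envelope. This corresponds to the independent diagonal case of our problem, with the mean in place of a quantile. Rosenthal--Burkholder inequalities for matrix martingales are proved in \cite{PXZ}. The comparison theorems of \cite{Tro26} use finer information on the covariance than \eqref{eq:E} provides.

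\subsection{Contribution of the current study}

We ask for the best bound that \eqref{eq:E} implies. Given $\psi,d,\sg,U,K$ and $x>0$, let $Q(x)$ be the infimum of all $t$ such that
\[
\P(E\cap\{S^*>t\})\le e^{-x}
\]
for every $n$ and every supermartingale difference sequence in $\Hd$.

\paragraph{Results incorporating ambient dimension.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} are matching upper and lower bounds. Together they determine $Q(x)$ for all $x\ge2$, up to factors that depend on no parameter, not even on $\psi$ (Theorem~\ref{thm:Q}). In particular, dependence and non-commutativity change the worst case only by a universal factor. For $\psi_\alpha$ with $\alpha\ge1$, Theorem~\ref{thm:sharp} gives Bennett's and Bernstein's inequalities in their classical form, with the almost sure bound replaced by $(1+o(1))K\ln^{1/\alpha}(U^2/\sg^2)$. The factor $1$ is best possible.

\paragraph{Dimension-free bounds.}
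Theorem~\ref{thm:dimfree} replaces $d$ by a pathwise bound on $\tr\sum_i\Sg_i/\sg^2$.

\paragraph{Corollaries.}
We write $Q$ in closed form for every $\psi_\alpha$ and deduce a Fuk--Nagaev inequality.

\medskip
Optimality refers to the class defined by \eqref{eq:E}, not to an individual sequence. We do not determine the exact constant in $Q$ outside the Gaussian and Poisson limits.

\subsection*{Organization of the paper}
The theorems are stated and compared with earlier work in Section~\ref{sec:main}. Their consequences are in Section~\ref{sec:cor} and their proofs in Section~\ref{sec:proofs}. The appendices contain the computations for $\psi_\alpha$ and two elementary estimates.

\subsection*{Accepted notations}
\textbf{\textit{Spaces and sets.}} $\Hd$ is the space of $d\times d$ Hermitian matrices, ordered by $\preccurlyeq$, and $[n]:=\{1,\dots,n\}$.

\textbf{\textit{Constants.}} The symbols $\lesssim$ and $\asymp$ hide universal factors. A subscript $\alpha$ allows them to depend on $\alpha$.

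\textbf{\textit{Functions.}} We put $\phi(t):=e^t-1-t$ and $h(t):=(1+t)\ln(1+t)-t$, and $\Phi$ is the standard normal distribution function. Scalar functions act on matrices through the eigenvalues. Recall that $\phi(t)/t^2$ increases on $\mathbb R$.

\section{Main results}\label{sec:main}

\subsection{Bernstein- and Bennett-type bounds with ambient dimension $d$}

Fix $x>0$ and $p\ge1$. The main case is $p=x+\ln d$. For real $k\ge1$ define
\begin{equation}\label{eq:tau}
\tau_k:=\sup_{0<u\le\min\{K,\,U/\sqrt k\}}u\,\psi^{-1}\Big(\frac{U^2}{ku^2}\,e^{x/k}\Big)\in(0,\infty],\qquad
w_k:=\frac{\sg}{\sqrt k}\,e^{p/(2k)},\qquad y_k:=\min\{\tau_k,w_k\}.
\end{equation}
Roughly, $\tau_k$ is the largest height that the Orlicz constraints allow $k$ of the $\xi_i$ to reach with probability $e^{-x}$. It does not involve the dimension. Similarly, $w_k$ is the largest height that the variance constraint allows for $k$ jumps in one of $d$ directions. The remainder term in our bound is
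\begin{equation}\label{eq:R}
R=R(x,p):=\sup_{k\ge1}\ k\,y_k\min\Big\{1,\frac{p\,y_k^2}{\sg^2}\Big\}.
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
For every $\psi$, $x>0$ and $p\ge1$,
\[
\P\Big(E\cap\big\{S^*>\sg\sqrt{2p}+5R\big\}\Big)\le de^{-p}+2e^{-x}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $x\ge2$ and $p=x+\ln d$, and define $\gamma$ by $\Phi(\gamma)^d=1-e^{-x}$. For every $\psi$ and every $t<\max\{\sg\gamma,R/9\}$, there are $n$ and i.i.d.\ centered diagonal matrices $\X_1,\dots,\X_n\in\Hd$ such that $\P(E)=1$ and
\[
\P\big(\lmax(\Sm_n)>t\big)>e^{-x}.
\]
Moreover, $\gamma\ge\sqrt p/2$ and $\gamma\ge\sqrt{2p}-\sqrt{2/p}\,\ln(3+3\sqrt{2p})$.
\end{theorem}

The optimization over $k$ can be carried out. Set
\[
T(k):=\sup_{1\le j\le k}j\tau_j,\qquad\Lambda:=\logg\frac{T(p)^2}{p\sg^2},\qquad k_*:=\max\Big\{1,\frac p\Lambda\Big\}.
\]

\begin{theorem}[The optimal bound]\label{thm:Q}
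For every $\psi$, $x\ge2$ and $p=x+\ln d$,
\[
Q(x)\asymp\sg\sqrt p+R\asymp\sg\sqrt p+\max_{1\le k\le p}k\min\{\tau_k,w_k\}\asymp\sg\sqrt p+\min\big\{\sg e^{p/2},\,T(k_*)\big\}.
\]
If $p\to\infty$ and $R=o(\sg\sqrt p)$, then $Q(x)=(1+o(1))\sg\sqrt{2p}$.
\end{theorem}

For light tails we can also find the constant in the second term.

\begin{theorem}[Sharp constant]\label{thm:sharp}
Let $\psi=\psi_\alpha$ with $\alpha\ge1$. Let $\beta$ be the smallest positive number with $\alpha\beta^\alpha\ge6$ and $e^{\beta^\alpha}\ge2\beta^2U^2/\sg^2$, and put $b:=K\beta$. For all $t>0$ with $\ln(1+bt/\sg^2)\le\alpha\beta^\alpha-3$,
\begin{equation}\label{Ben}
\P(E\cap\{S^*\ge t\})\le d\exp\Big\{-\frac{\sg^2}{b^2}h\Big(\frac{bt}{\sg^2}\Big)\Big\}.\tag{Ben}
\end{equation}
For all $p>0$,
\begin{equation}\label{Ber}
\P\Big(E\cap\Big\{S^*\ge\sg\sqrt{2p}+\frac{bp}3\Big\}\Big)\le de^{-p}.\tag{Ber}
\end{equation}
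As $U/\sg\to\infty$, we have $b\sim K\ln^{1/\alpha}(U^2/\sg^2)$. For every $\eps\in(0,1)$, both inequalities become false when $b$ is replaced by $(1-\eps)b$, even for $d=1$ and even if they are required only for large $U/\sg$.
\end{theorem}

\subsection{Dimension-free bounds}

\begin{theorem}\label{thm:dimfree}
Let $r\ge1$ and $E':=E\cap\{\tr\sum_i\Sg_i\le r\sg^2\}$. For every $\psi$, $x>0$ and $p\ge1$,
\[
\P\Big(E'\cap\Big\{S^*>\sg\sqrt{2p}+\frac{\sg\ln(4p)}{\sqrt{2p}}+6R\Big\}\Big)\le re^{-p}+2e^{-x}.
\]
\end{theorem}

The examples of Theorem~\ref{thm:lower} in dimension $\lfloor r\rfloor$ satisfy the trace constraint. So, for $x\ge2$, $p=x+\ln r$ and $d\ge r$, this bound is also optimal up to a universal factor.

\subsection{Comparison with other results}

\paragraph{Kroshnin and Suvorikova, Proposition~\ref{prop:KS}.}
By Corollary~\ref{cor:bennett}, Theorem~\ref{thm:upper} with $x=p\ge1$ recovers their bound, up to a factor $C_\alpha$ in the lower-order terms and an extra $2e^{-p}$ in the probability. The gain can be unbounded. Their bound grows at least linearly in $\ln d$ and in $x$. The true order in $d$ is $\sqrt{\ln d}$, and for $\alpha>1$ the true order in $x$ is $x^{\max\{1/\alpha,1/2\}}$; see \eqref{eq:highdim} and \eqref{eq:far}. For $\alpha<1$, their last term is replaced by $C_\alpha Kx^{1/\alpha}$, which involves neither $d$ nor $U$.

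For $\alpha\ge1$, one has $e^{z^\alpha}\ge3z^2U^2/\sg^2$ and $z^\alpha\ge4$, so $\beta\le\frac32z$. Hence \eqref{Ber} improves their term $\frac34Kzp$ for all values of the parameters. Unlike their Theorem~2.4, Theorem~\ref{thm:dimfree} needs no deterministic dominating matrix and applies to supermartingales.

\paragraph{Pinelis, Proposition~\ref{prop:pin}.}
The quantity $kw_k=\sg\sqrt k\,e^{p/(2k)}$, and the idea of a family of bounds indexed by the number of jumps, come from this result. We pair $w_k$ with the $k$-th largest jump instead of the largest one, and we separate the levels $x$ and $p$.

\paragraph{Shen and Lv \cite{SL}.}
For scalar sums and $1\le\alpha\le2$, the far-tail order in \eqref{eq:far} is known; see \cite{SL} and the references there. At intermediate levels their bound can lose a logarithm. For i.i.d.\ summands and $\alpha=1$, it gives the quantile $C\min\{\sg\sqrt x+Kx\logg(U/\sg),\ \sqrt{\sg Ux}+Kx\}$. For $K=\sg=1$ and $x=\sqrt U\to\infty$, this is of order $x\ln x$, while $Q(x)\asymp x$. For $\alpha>2$, their $\psi_\alpha$-tail uses the $\ell^{\alpha/(\alpha-1)}$-norm of $(U_i)$, which \eqref{eq:E} does not control.

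\paragraph{Jirak, Minsker, Shen and Wahl \cite{JMSW}.}
Their Fuk--Nagaev inequality concerns independent summands and is expressed through the law of $\max_i\|\X_i\|$, so it is not formally comparable with ours. Theorem~\ref{thm:dimfree} allows dependence, needs only a one-sided tail condition, and has the sharp leading term.

\section{Corollaries}\label{sec:cor}

\subsection{Sub-Weibull increments}

Let $\psi=\psi_\alpha$ and $N:=U^2/K^2$. The proofs for this subsection are in Appendix~\ref{app:regimes}.

\begin{corollary}[Closed form]\label{cor:closed}
The function $T$ in Theorem~\ref{thm:Q} satisfies
\[
T(k)\asymp_\alpha K\min\{k,\sqrt{Nk}\}\ln^{1/\alpha}\Big(e+\frac Nk\Big)+Kx^{1/\alpha}\omega(k),\qquad
\omega(k):=\begin{cases}1,&\alpha\le1,\\ \min\{k,N\}^{1-1/\alpha},&1\le\alpha\le2,\\ k^{-1/\alpha}\min\{k,\sqrt{Nk}\},&\alpha\ge2.\end{cases}
\]
The constants are universal for $\alpha\ge1$.
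\end{corollary}

Besides the sub-Gaussian range and the sub-Poisson range $1<k_*\le N$, this formula has two further regimes.

\textbf{\textit{High dimension.}} If $d$ is large enough in terms of the other parameters, then
\begin{equation}\label{eq:highdim}
Q(x)\asymp_\alpha\Big(\sg+\frac{U}{\sqrt{\logg(U^2/\sg^2)}}\Big)\sqrt{\ln d}.
\end{equation}

\textbf{\textit{Far tail.}} If $x$ is large enough in terms of the other parameters, then
\begin{equation}\label{eq:far}
Q(x)\asymp_\alpha\sg\sqrt x+\begin{cases}Kx^{1/\alpha},&\alpha\le1,\\ KN^{1-1/\alpha}x^{1/\alpha},&1\le\alpha\le2,\\ U\sqrt x\,\big(\logg(U^2/\sg^2)\big)^{1/\alpha-1/2},&\alpha\ge2.\end{cases}
\end{equation}

The next estimate is weaker than Corollary~\ref{cor:closed}, but it has a familiar shape.

\begin{corollary}[Bennett form]\label{cor:bennett}
With $z$ as in Proposition~\ref{prop:KS}, for all $x>0$ and $p\ge1$,
\[
R\lesssim_\alpha\frac{Kzp}{\logg(K^2z^2p/\sg^2)}+\begin{cases}Kx^{1/\alpha},&\alpha<1,\\ Kxz^{1-\alpha},&\alpha\ge1.\end{cases}
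\]
\end{corollary}

\subsection{Fuk--Nagaev inequality}

\begin{corollary}
Let $\psi(t)=t^q$ with $q\ge2$, and put $A^q:=U^2K^{q-2}$. For $0<\delta\le1/e$, with probability at least $\P(E)-3\delta$,
\[
S^*\le\sg\sqrt{2\ln(d/\delta)}+23A\max\big\{\delta^{-1/q},\ \ln^{1-1/q}(d/\delta)\big\}.
\]
\end{corollary}

In the i.i.d.\ case one can take $A^q=n\E\xi_1^q$. The polynomial term carries no dimension factor. The exponent $1-1/q$ is known for independent vectors; see \cite{BaK,Cha}.

\begin{proof}
Take $x=\ln(1/\delta)$ and $p=x+\ln d$. Then $k\tau_k\le Ak^{1-1/q}e^{x/(qk)}$. The right-hand side is convex in $\ln k$, so its maximum over $[1,p]$ is at most $A\max\{e^{x/q},\sqrt e\,p^{1-1/q}\}$. Now use \eqref{eq:R0} below, Theorem~\ref{thm:upper} and $5e^{3/2}<23$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first record some properties of \eqref{eq:tau} and \eqref{eq:R}. Both $\tau_k$ and $w_k$ are non-increasing in $k$. On $[1,p]$, the product $kw_k$ decreases strictly from $\sg e^{p/2}$ to $\sg\sqrt{ep}$. For $k\ge p$, the $k$-th term in \eqref{eq:R} is at most $kpy_kw_k^2/\sg^2\le epy_p$. Hence $R_0:=\sup_{1\le k\le p}ky_k$ satisfies
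\begin{equation}\label{eq:R0}
R\le eR_0,\qquad R_0\le\max\{R,\sg\sqrt p\}.
\end{equation}
For the second inequality, consider the cases $y_k\ge\sg/\sqrt p$ and $y_k<\sg/\sqrt p$. In particular, $0<R<\infty$.

In the proofs of the upper bounds we assume that the constraints hold almost surely. This is no loss of generality. Let $E_i\in\F_{i-1}$ be the event that the first $i$ terms satisfy the constraints. Then $\X_i\ind[E_i]$ is a supermartingale difference sequence that satisfies them almost surely and equals $\X_i$ on $E$ (respectively $E'$). Indices with $U_i=0$ have $\xi_i=0$ and contribute nothing to the sums involving $\xi_i$ below.

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:dimfree}}

The first lemma is the matrix Laplace transform method. Its first bound is due to Tropp \cite{Tro}. The second uses the potential $\tr\phi$, as in \cite{Min,KS}.

\begin{lemma}\label{lem:laplace}
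Let $(\Y_i)$ be a supermartingale difference sequence in $\Hd$ and $\lambda>0$. Put $\W_i:=\E_{i-1}\phi(\lambda\Y_i)$ and $\W:=\sum_i\W_i$. If $\W\preccurlyeq a\Ii$ and $\tr\W\le a'$ almost surely, then for $s>0$
\[
\P\Big(\max_m\lmax\Big(\sum_{i\le m}\Y_i\Big)\ge\frac{a+s}\lambda\Big)\le\min\Big\{de^{-s},\frac{a'}{\phi(s)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\Z_m:=\sum_{i\le m}(\lambda\Y_i-\lambda\E_{i-1}\Y_i-\W_i)$. We have
\[
\ln\E_{i-1}e^{\lambda\Y_i}\preccurlyeq\E_{i-1}e^{\lambda\Y_i}-\Ii=\lambda\E_{i-1}\Y_i+\W_i .
\]
By Lieb's theorem \cite[Theorem 6]{Lieb}, the map $\mathbf A\mapsto\tr\exp(\mathbf H+\ln\mathbf A)$ is concave on positive definite matrices for each Hermitian $\mathbf H$. Jensen's inequality and the monotonicity of $\tr\exp$ show that $\tr e^{\Z_m}$ is a supermartingale. It starts at $d$.

Since $\tr\Z_m+\sum_{i\le m}\tr\W_i$ is a martingale, $\tr\phi(\Z_m)+a'-\sum_{i\le m}\tr\W_i$ is also a non-negative supermartingale. It starts at $a'$.

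Finally, $\Z_m\succcurlyeq\lambda\sum_{i\le m}\Y_i-a\Ii$. So on the event in question $\lmax(\Z_m)\ge s$ for some $m$, and the two supermartingales reach $e^s$ and $\phi(s)$. Apply the maximal inequality to each.
\end{proof}

Next we reduce the Orlicz constraint to a single jump size. Put $\pi(s):=1/\max\{1,\psi(s)\}$ and $\nu(u):=U^2/u^2$, so that $\sum_i1/\nu(U_i)\le1$. Since $\E_{i-1}\psi(\xi_i/U_i)\le1$ and $1/\pi\le1+\psi$, every measurable $f\ge0$ satisfies
\begin{equation}\label{eq:onepoint}
\E_{i-1}f(\xi_i)\le2\sup_{y\ge0}f(y)\,\pi(y/U_i).
\end{equation}
The definition of $\tau_j$ gives, for $0<u\le K$,
\begin{equation}\label{eq:key}
1\le j\le\nu(u)\ \text{ and }\ y\ge\tau_j\quad\Longrightarrow\quad\pi(y/u)\le\frac1{\psi(y/u)}\le\frac j{\nu(u)}\,e^{-x/j}.
\end{equation}

\begin{lemma}[Large jumps]\label{lem:large}
Let $M,b>0$ satisfy $\tau_1\le\max\{M,b\}$, and $j\tau_j\le M$ for all $1\le j<M/b$. Then, with probability at least $1-2e^{-x}$,
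\[
\max_i\xi_i\le\tau_1\qquad\text{and}\qquad\sum_i\xi_i\ind[\xi_i>b]\le3M.
\]
\end{lemma}

\begin{proof}
Markov's inequality and \eqref{eq:key} with $j=1$ give $\P(\xi_i>\tau_1|\F_{i-1})\le e^{-x}/\nu(U_i)$. Summing over $i$, we see that the first claim fails with probability at most $e^{-x}$.

Let $g(y):=(xy/M)\ind[b<y\le M]$. We show that, for $0<u\le K$ and $\nu=\nu(u)$,
\begin{equation}\label{eq:g}
(e^{g(y)}-1)\,\pi(y/u)\le e^{x/\nu}-1.
\end{equation}
We may assume $y=M/j$ with $1\le j<M/b$. Then $g(y)=x/j$ and $y\ge\tau_j$. If $\nu\le j$, \eqref{eq:g} follows from $\pi\le1$. If $\nu>j$, then by \eqref{eq:key} its left-hand side is at most $(j/\nu)(1-e^{-x/j})\le x/\nu$. This proves \eqref{eq:g}.

By \eqref{eq:onepoint} and \eqref{eq:g},
\[
\E_{i-1}e^{g(\xi_i)}\le2e^{x/\nu(U_i)}-1\le e^{2x/\nu(U_i)}.
\]
Hence $\E\exp\sum_ig(\xi_i)\le e^{2x}$, and $\P(\sum_ig(\xi_i)>3x)\le e^{-x}$. When $\max_i\xi_i\le\tau_1\le\max\{M,b\}$, we have $\sum_i\xi_i\ind[\xi_i>b]=(M/x)\sum_ig(\xi_i)$. The lemma follows.
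\end{proof}

\begin{lemma}[Third moments]\label{lem:cubic}
Let $\eta_i:=\min\{\xi_i,\tau_1,\sg/\sqrt p\}$. Then, almost surely,
\[
\sum_i\E_{i-1}\eta_i^3\,\ind[\eta_i>R/p]\le2R\sg^2/p .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:onepoint} and the monotonicity of $\pi$, it suffices to prove $\nu(u)\pi(y/u)y^3\le R\sg^2/p$ for $0<u\le K$ and $R/p<y\le\min\{\tau_1,\sg/\sqrt p\}$.

Put $j:=\max\{1,\nu(u)\pi(y/u)\}\le\nu(u)$. Then $y\le\tau_j$. For $j=1$ this is assumed, and for $j>1$ the opposite inequality would contradict \eqref{eq:key}.

Let $j':=\min\{j,\sg^2/y^2\}\ge1$. Then $y\le\tau_{j'}$ and $y\le\sg/\sqrt{j'}\le w_{j'}$. Since $py^2\le\sg^2$, definition \eqref{eq:R} gives $j'py^3/\sg^2\le R$. If $j'=\sg^2/y^2$, this says $py\le R$, which is false. So $j'=j$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:dimfree}]
For Theorem~\ref{thm:upper}, put $r:=d$. In both cases $\tr\sum_i\Sg_i\le r\sg^2$.

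Suppose first that $R\ge\sg e^{p/2}$. The martingale $\mathbf M_m:=\sum_{i\le m}(\X_i-\E_{i-1}\X_i)$ dominates $\Sm_m$, and $\E\tr\mathbf M_n^2\le r\sg^2$. Doob's inequality gives $\P(S^*>\sg e^{p/2})\le re^{-p}$, which is enough. From now on $R<\sg e^{p/2}$.

\paragraph{Choice of the truncation level.}
Let $k$ be the largest number in $[1,p]$ with $kw_k\ge R$, and put
\[
b:=\max\{R/k,\ \sg/\sqrt p\}.
\]
We check the assumptions of Lemma~\ref{lem:large} with $M=R$. If $1\le j<R/b$, then $j<k$, so $w_j>R/j>\sg/\sqrt p$. If also $\tau_j>R/j$, the $j$-th term of \eqref{eq:R} would exceed $R$. Thus $j\tau_j\le R$. In the same way, $w_1>\max\{R,\sg/\sqrt p\}$ forces $\tau_1\le\max\{R,\sg/\sqrt p\}\le\max\{R,b\}$.

Define $\Y_i:=\min\{\X_i,b,\tau_1\}$ by functional calculus. Then $\Y_i\preccurlyeq\X_i$ and $\Y_i^2\preccurlyeq\X_i^2$. If $\xi_i\le\tau_1$, then $\X_i-\Y_i\preccurlyeq\xi_i\ind[\xi_i>b]\,\Ii$. By Lemma~\ref{lem:large}, with probability at least $1-2e^{-x}$,
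\begin{equation}\label{eq:split}
S^*\le Y^*+3R,\qquad Y^*:=\max_m\lmax\Big(\sum_{i\le m}\Y_i\Big).
\end{equation}
We bound $Y^*$ by Lemma~\ref{lem:laplace}. We use that $\phi(s)\ge e^s/2$ for $s\ge1+\ln2$, and that
\begin{equation}\label{eq:W}
\W\preccurlyeq\frac{\phi(\lambda b)}{b^2}\sum_i\Sg_i .
\end{equation}

\paragraph{Case $R\ge\sg\sqrt p$.}
Here $b=R/k$. Take $\lambda:=p/R$, so that $\lambda b=p/k$. If $k<p$, then $kw_k=R$, hence $\sg^2/b^2=ke^{-p/k}$. If $k=p$, then $\sg^2/b^2\le k$ and $\phi(\lambda b)=\phi(1)<1$. In both cases $\sg^2\phi(\lambda b)/b^2\le k$. By \eqref{eq:W} we may take $a=k$ and $a'=rk$.

The choice $s=p$ gives $\P(Y^*\ge2R)\le de^{-p}$. The choice $s=p+\ln(2k)\le2p$ gives $\P(Y^*\ge3R)\le re^{-p}$. With \eqref{eq:split}, both theorems follow.

\paragraph{Case $R<\sg\sqrt p$.}
Here $k=p$ and $b=\sg/\sqrt p$. Take $\lambda:=\sqrt{2p}/\sg$, so that $\lambda b=\sqrt2$. For $t\le\sqrt2$ we have $\phi(t)\le t^2/2+t_+^3/4$. Indeed, this is clear for $t\le0$, while $(\phi(t)-t^2/2)/t^3$ increases on $(0,\infty)$ and is below $0.248$ at $\sqrt2$. The eigenvalues of $\Y_i$ are at most $\eta_i$, so
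\[
(\Y_i)_+^3\preccurlyeq\frac Rp\,\X_i^2+\eta_i^3\,\ind[\eta_i>R/p]\,\Ii .
\]
By Lemma~\ref{lem:cubic}, we may take
\[
a=\frac{\lambda^2\sg^2}2+\frac{\lambda^3}4\cdot\frac{3R\sg^2}p=p+\frac32\lambda R.
\]
Since $\phi(\sqrt2)<2$, \eqref{eq:W} allows $a'=2rp$.

The choice $s=p$ gives $\P(Y^*\ge\sg\sqrt{2p}+\frac32R)\le de^{-p}$. The choice $s=p+\ln(4p)$ raises the threshold by $\sg\ln(4p)/\sqrt{2p}$ and gives the probability bound $re^{-p}$. Again \eqref{eq:split} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The bounds on $\gamma$ are proved in Lemma~\ref{lem:gauss}.

\paragraph{Case $t<\sg\gamma$.}
Fix $\theta\in(0,1)$ so small that $c^2:=\sg^2\theta/(1-\theta)\le U^2\psi^{-1}(1)^2$. Let all diagonal entries of all $\X_i$ be independent. Each equals $c/\sqrt n$ with probability $1-\theta$ and $-c(1-\theta)/(\theta\sqrt n)$ otherwise. The entries are centered with variance $\sg^2/n$, and $\xi_i\le c/\sqrt n$ gives $U_i\le U/\sqrt n$. So $\P(E)=1$ for large $n$. By the central limit theorem,
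\[
\P(\lmax(\Sm_n)>t)\to1-\Phi(t/\sg)^d>e^{-x}.
\]

\paragraph{Case $\sg\gamma\le t<R/9$.}
The terms of \eqref{eq:R} with $k\ge p/3$ are at most $e^{3/2}\sg\sqrt p\le9\sg\gamma$. For $k\le p$ use the bound $kw_k$, and for $k\ge p$ use $epw_p$. Hence there are $k\in[1,p/3)$ and $y<y_k$ with $ky>9t$.

Since $y<\tau_k$, there is $u\le K$ with $\nu:=U^2/u^2\ge k$ and $\psi(y/u)\le(\nu/k)e^{x/k}$. Put
\[
n:=\lceil4\nu\rceil\le5\nu,\qquad\pi_0:=\frac k\nu\,e^{-x/k},\qquad\theta:=d^{-1/k}.
\]
Let $\epsilon_i$ and $\delta_{ij}$ be independent Bernoulli variables with means $\pi_0$ and $\theta$, and let
\[
\X_i:=\frac y{\sqrt5}\diag\big(\epsilon_i\delta_{ij}-\pi_0\theta\big)_{j\in[d]}.
\]
The coordinates share the factor $\epsilon_i$, so the Orlicz constraint is paid only once for all of them. Indeed, $\xi_i\le y\epsilon_i/\sqrt5$ and $\pi_0\psi(y/u)\le1$. Thus $U_i\le u/\sqrt5$ and $\sum_iU_i^2\le U^2$. Also $n\pi_0\theta\le5ke^{-p/k}$, so
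\[
\lmax\Big(\sum_i\Sg_i\Big)\le y^2ke^{-p/k}\le\sg^2,
\]
because $y\le w_k$. Therefore $\P(E)=1$.

Let $\ell:=\lfloor k\rfloor\ge k/2$. As $n\pi_0/\ell\ge4e^{-x/k}$, Lemma~\ref{lem:binom} yields
\[
\P\Big(\sum_i\epsilon_i\ge\ell\Big)\ge\frac12\min\{1,4e^{-x/k}\}^\ell\ge\frac12\min\{1,4e^{-x}\}=2e^{-x}.
\]
On this event, consider the first $\ell$ indices with $\epsilon_i=1$. Conditionally on $(\epsilon_i)$, some coordinate $j$ has $\delta_{ij}=1$ at all these indices with probability $1-(1-\theta^\ell)^d\ge1-1/e$, since $\theta^\ell\ge1/d$. So, with probability at least $2(1-1/e)e^{-x}>e^{-x}$,
\[
\lmax(\Sm_n)\ge\frac y{\sqrt5}(\ell-n\pi_0\theta)\ge\frac{ky}{\sqrt5}\Big(\frac12-5e^{-3}\Big)>\frac{ky}9>t.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:Q}}

Replace $(x,p)$ by $(x+\ln3,p+\ln3)$. This multiplies $w_k$ by $3^{1/(2k)}$. It multiplies $\tau_k$ by at most the same factor, as the substitution $u\mapsto3^{-1/(2k)}u$ in \eqref{eq:tau} shows. So $R$ is multiplied by at most $3^{3/2}(1+\ln3/p)\le9$. Theorems~\ref{thm:upper} and~\ref{thm:lower} now give
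\[
\max\{\sg\gamma,R/9\}\le Q(x)\le\sg\sqrt{2(p+\ln3)}+45R.
\]
This proves the first equivalence and the last assertion. The second equivalence is \eqref{eq:R0}.

For the third, we show $B/2\le R_0\le2B$, where $B:=\min\{\sg e^{p/2},T(k_*)\}$. If $\tau_1=\infty$, both quantities equal $\sg e^{p/2}$, so assume $\tau_1<\infty$. The function $T$ is non-decreasing, and $T(ck)\le cT(k)$ for $c\ge1$ because $\tau_k$ is non-increasing. Since $kw_k$ decreases on $[1,p]$,
\[
R_0=\sup_{1\le k\le p}\min\{kw_k,T(k)\}.
\]
Note also that $T(p)\le\sg\sqrt p\,e^{\Lambda/2}$, with equality if $\Lambda>1$.

The terms with $k\le2k_*$ are at most $2B$. If $2k_*<k\le p$, then $\Lambda>2$ and $p/k\le\Lambda/2$. Hence
\[
kw_k\le\sg\sqrt p\,e^{\Lambda/4}=T(p)e^{-\Lambda/4}\le\Lambda e^{-\Lambda/4}T(k_*)\le2T(k_*).
\]
Since also $kw_k\le\sg e^{p/2}$, we get $R_0\le2B$.

Conversely, take $k:=\max\{1,k_*/2\}$, so that $T(k)\ge T(k_*)/2$. If $k=1$, then $kw_k=\sg e^{p/2}$. Otherwise $k=p/(2\Lambda)$, and
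\[
kw_k=\sg\sqrt{p/(2\Lambda)}\,e^\Lambda\ge T(p)\,e^{\Lambda/2}/\sqrt{2\Lambda}\ge T(p).
\]
In both cases $R_0\ge B/2$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{The inequalities.}
By scaling, let $K=1$, so that $b=\beta$. Fix $\lambda>0$ with $\lambda\beta\le\alpha\beta^\alpha-3$. We prove
\begin{equation}\label{eq:mgf}
\sum_i\E_{i-1}\phi(\lambda\X_i)\preccurlyeq\frac{\sg^2}{\beta^2}\,\phi(\lambda\beta)\,\Ii .
\end{equation}
As in Bennett's classical argument, we use a majorant that touches $\phi(\lambda y)$ at the extremal jump size. Set
\[
\rho(y):=\frac{\phi(\lambda y)}{y^2}=\lambda^2\int_0^1(1-s)e^{\lambda sy}\,ds,\qquad\Theta(y):=\frac{e^{y^\alpha}}{y^2},\qquad\kappa:=\frac{\alpha\beta^\alpha-2}\beta,\qquad c:=\frac{\rho'(\beta)}\kappa .
\]
Since $\kappa>\lambda$, the function $\rho'(y)e^{-\kappa y}$ decreases. Integrating from $\beta$ to $y$ gives
\begin{equation}\label{eq:tangent}
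\rho(y)\le\rho(\beta)-c+ce^{\kappa(y-\beta)},\qquad y\in\mathbb R.
\end{equation}
The function $\ln\Theta$ is convex on $(0,\infty)$ and has derivative $\kappa>0$ at $\beta$. So, for $y>0$ and $0<u\le1$,
\begin{equation}\label{eq:Theta}
\Theta(y/u)\ge\Theta(\beta)e^{\kappa(y/u-\beta)}\ge\Theta(\beta)e^{\kappa(y-\beta)}.
\end{equation}
Comparing coefficients in $\rho(y)=\lambda^2\sum_{m\ge0}(\lambda y)^m/(m+2)!$ shows that
\[
\beta\rho'(\beta)\le(1+\lambda\beta)(\rho(\beta)-\rho(0)).
\]
As $1+\lambda\beta\le\kappa\beta$, this gives $0<\rho(y)\le\rho(0)\le\rho(\beta)-c$ for $y\le0$. Together with \eqref{eq:tangent} and \eqref{eq:Theta}, we obtain for all real $y$
\[
\phi(\lambda y)\le(\rho(\beta)-c)\,y^2+\frac{cu^2}{\Theta(\beta)}\,e^{(y_+/u)^\alpha}\,\ind[y>0].
\]
Apply this to $\X_i$ with $u=U_i$, and use $\E_{i-1}e^{(\xi_i/U_i)^\alpha}\le2$. The left-hand side of \eqref{eq:mgf} is then at most $\big((\rho(\beta)-c)\sg^2+2cU^2/\Theta(\beta)\big)\Ii$. Since $\Theta(\beta)\ge2U^2/\sg^2$, \eqref{eq:mgf} follows.

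Now apply Lemma~\ref{lem:laplace}. The choice $\lambda b=\ln(1+bt/\sg^2)$ gives \eqref{Ben}. The choice $1/\lambda=b/3+\sg/\sqrt{2p}$ is admissible because $\lambda b<3\le\alpha\beta^\alpha-3$. With $\phi(s)\le s^2/(2-2s/3)$ for $0\le s<3$, it gives \eqref{Ber}.

\paragraph{Sharpness.}
For large $U/\sg$ we have $e^{\beta^\alpha}=2\beta^2U^2/\sg^2$, so $\beta^\alpha\sim\ln(U^2/\sg^2)$. Fix $\sg$, and fix $b>1$ with $b':=(1-\eps)b<1$. Let $U\to\infty$, and put $K:=b/\beta$ and $n:=\lfloor U^2/K^2\rfloor$. Let $X_i$ be i.i.d.\ Bernoulli variables with mean $\sg^2/n$, centered at their mean. Since $\sg^2/n\sim2b^2e^{-\beta^\alpha}$ and $b>1$,
\[
\frac{\sg^2}n\,\psi_\alpha(1/K)\le\frac{\sg^2}n\,e^{\beta^\alpha/b^\alpha}\to0.
\]
So $\P(E)=1$ for large $U$. Also $S_n$ converges in law to $\Pi-\sg^2$, where $\Pi$ is Poisson with mean $\sg^2$. For fixed $t$, the restriction in \eqref{Ben} eventually holds. Thus either inequality with $b'$ in place of $b$ would pass to the tail $\P(\Pi-\sg^2>t)$, for every $\sg$.

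By Cram\'er's theorem, $\sg^{-2}\ln\P(\Pi-\sg^2>s\sg^2)\to-h(s)$ as $\sg\to\infty$, for each $s>0$. Then \eqref{Ben} with $b'$ would give $h(s)\ge h(b's)/b'^2$. This is false, since $h(s)/s^2$ decreases strictly. Similarly, \eqref{Ber} with $b'$ would give $h(\sqrt{2s}+b's/3)\ge s$. This is false for small $s$, since the left-hand side equals $s-\frac{\sqrt2}3(1-b')s^{3/2}+O(s^2)$.\qed

\begin{thebibliography}{99}
\bibitem{BaK} S.~Basu and A.~K. Kuchibhotla. Maximal inequalities for independent random vectors. arXiv:2504.17885, 2025.
\bibitem{Ben} G.~Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57:33--45, 1962.
\bibitem{BK} H.~Bong and A.~K. Kuchibhotla. Tight concentration inequality for sub-Weibull random variables with generalized Bernstein Orlicz norm. arXiv:2302.03850, 2023.
\bibitem{Cha} W.~Chang. Worst-case maximal inequalities for heavy-tailed random vectors. arXiv:2607.00261, 2026.
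\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3:100--118, 1975.
\bibitem{FN} D.~Kh. Fuk and S.~V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16:643--660, 1971.
\bibitem{JMSW} M.~Jirak, S.~Minsker, Y.~Shen and M.~Wahl. Concentration and moment inequalities for sums of independent heavy-tailed random matrices. arXiv:2407.12948, 2024.
\bibitem{JS} K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} 39:1191--1195, 1968.
\bibitem{KZ} Y.~Klochkov and N.~Zhivotovskiy. Uniform Hanson--Wright type concentration inequalities for unbounded entries via the entropy method. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{Kol} V.~Koltchinskii. \emph{Oracle Inequalities in Empirical Risk Minimization and Sparse Recovery Problems}. Springer, 2011.
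\bibitem{KS} A.~Kroshnin and A.~Suvorikova. Bernstein-type and Bennett-type inequalities for unbounded matrix martingales. arXiv:2411.07878, 2024.
\bibitem{Lieb} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.} 11:267--288, 1973.
\bibitem{MR} D.~Martinez-Taboada and A.~Ramdas. Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465, 2026.
\bibitem{Min} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} 127:111--119, 2017.
\bibitem{PXZ} Y.~Peng, Y.~Xin and Z.~Zhang. Matrix moment and concentration inequalities for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327, 2025.
\bibitem{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22:1679--1706, 1994.
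\bibitem{SL} Y.~Shen and J.~Lv. Sharp concentration inequalities: phase transition and mixing of Orlicz tails with variance. arXiv:2603.25934, 2026.
\bibitem{Tro} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16:262--270, 2011.
\bibitem{Tro26} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.
\end{thebibliography}

\appendix

\section{Tail regimes}\label{app:regimes}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
In \eqref{eq:tau}, write $u=u_0/\sqrt s$ with $u_0:=K\min\{1,\sqrt{N/k}\}$ and $s\ge1$. With $D:=\max\{1,N/k\}e^{x/k}\ge1$,
\[
\tau_k=u_0\sup_{s\ge1}s^{-1/2}\ln^{1/\alpha}(1+sD).
\]
Since $\ln(1+sD)\le(1+\log_2s)\ln(1+D)$, the supremum is comparable to its value at $s=1$. Thus
\begin{equation}\label{eq:taualpha}
\tau_k\asymp_\alpha K\min\{1,\sqrt{N/k}\}\Big(\ln^{1/\alpha}(e+N/k)+(x/k)^{1/\alpha}\Big).
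\end{equation}
The function $\min\{k,\sqrt{Nk}\}\ln^{1/\alpha}(e+N/k)$ is increasing up to a constant factor, because $\ln(e+N/j)\le(1+\ln(k/j))\ln(e+N/k)$ for $j\le k$ and $\min\{k,\sqrt{Nk}\}/\sqrt k$ is non-decreasing. Also $\max_{1\le j\le k}j^{-1/\alpha}\min\{j,\sqrt{Nj}\}=\omega(k)$. All constants depend only on $\min\{\alpha,1\}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:highdim} and \eqref{eq:far}]
In both limits $p\to\infty$ and $T(p)$ grows polynomially in $p$. Hence $\Lambda=O(\ln p)$, $k_*\to\infty$, and $\sg e^{p/2}$ drops out of the minimum in Theorem~\ref{thm:Q}. For $k\ge N$ we have $T(k)\asymp_\alpha U\sqrt k+Kx^{1/\alpha}\omega(k)$.

If $x$ is fixed, then $T(k)\asymp_\alpha U\sqrt k$ for large $k$. So $\Lambda\asymp_\alpha\logg(U^2/\sg^2)$, and \eqref{eq:highdim} follows.

Now let $x\to\infty$, so that $p\sim x$. For $\alpha\le2$, the second term of $T(k_*)$ dominates. For $\alpha\ge2$, we have $T(k)\asymp U\sqrt k\,(x/k)^{1/\alpha}$ on $[N,p]$. So $\Lambda\asymp\logg(U^2/\sg^2)$ and $T(k_*)\asymp U\sqrt x\,\Lambda^{1/\alpha-1/2}$.
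\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bennett}]
Let $K=1$. Fix $k\ge1$, put $y:=y_k$, and let $v$ be the $k$-th term of \eqref{eq:R}. By \eqref{eq:taualpha}, $y^\alpha\le C(\ln(e+N/k)+x/k)$ for some $C=C_\alpha\ge1$. So one of the following three cases occurs.

\emph{Case $y^\alpha\le8Cz^\alpha$.} Put $j:=p/k$ and $s:=py^2/\sg^2$. The bound $y\le w_k$ reads $s\le je^j$. Hence $\min\{1,s\}\le ej$ and $\ln s\le2j$, and
\[
v=\frac{py\min\{1,s\}}j\le\frac{epy}{\logg(py^2/\sg^2)}.
\]
The last expression is increasing in $y$ up to a factor $2$. Therefore $v\lesssim_\alpha pz/\logg(pz^2/\sg^2)$.

\emph{Case $8Cz^\alpha<y^\alpha\le2Cx/k$.} Here $v\le ky\le2Cxy^{1-\alpha}$. This is at most $2Cxz^{1-\alpha}$ if $\alpha\ge1$, and at most $(2Cx)^{1/\alpha}$ if $\alpha<1$.

\emph{Case $8Cz^\alpha<y^\alpha\le2C\ln(e+N/k)$.} Put $s:=y^\alpha/(8C)>z^\alpha\ge4$. Then $N/k\ge e^{4s}-e\ge e^{2s}$ and $N/\sg^2\le e^s$, so $k\le\sg^2e^{-s}$. Thus
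\[
v\le e^{-s}\min\{\sg^2y,\ py^3\}\lesssim_\alpha\min\{\sg^2,p\}.
\]
Finally, $\min\{\sg^2,p\}\logg(pz^2/\sg^2)\le p(2+2\ln z)\le2pz$.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:gauss}
The number $\gamma$ in Theorem~\ref{thm:lower} satisfies the two bounds stated there.
\end{lemma}

\begin{proof}
For $x\ge2$ we have $1-\Phi(\gamma)\le-d^{-1}\ln(1-e^{-x})\le1.1e^{-p}$. In particular $\gamma>0$. The standard bound $1-\Phi(\gamma)\ge e^{-\gamma^2/2}/(\sqrt{2\pi}(1+\gamma))$ then gives
\[
\gamma^2/2+\ln(3+3\gamma)\ge p.
\]
The left-hand side increases in $\gamma$, and it is smaller than $p$ at $\gamma=\sqrt p/2$ for every $p\ge2$. This proves the first bound. If $\gamma\le\sqrt{2p}$, then $\gamma\ge\gamma^2/\sqrt{2p}\ge\sqrt{2p}-\sqrt{2/p}\,\ln(3+3\sqrt{2p})$, which is the second.
\end{proof}

\begin{lemma}\label{lem:binom}
If $B$ is binomial with parameters $(n,\pi_0)$ and $\ell\in[n]$, then $\P(B\ge\ell)\ge\frac12\min\{1,n\pi_0/\ell\}^\ell$.
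\end{lemma}

\begin{proof}
A binomial variable $B'$ with parameters $(n,\ell/n)$ has median $\ell$ \cite{JS}, so $\P(B'\ge\ell)\ge1/2$. This settles the case $n\pi_0\ge\ell$. Otherwise, obtain $B$ by keeping each success of $B'$ independently with probability $n\pi_0/\ell$. Given $B'\ge\ell$, the first $\ell$ successes are all kept with probability $(n\pi_0/\ell)^\ell$.
\end{proof}

\end{document}
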